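# Superfluid clusters in the disordered Bose-Hubbard model: exact asymptotics of the percolation line and of the mean field stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niederle and Rieger located the Bose glass to superfluid transition of the disordered Bose-Hubbard model by the percolation of sites whose occupation differs from an integer by more than a cutoff $\gamma$. They regarded the value of $\gamma$ as immaterial. We show that the percolation line depends on $\gamma$, and we determine its asymptotic position in local mean field theory, with exact constants, in every dimension $d\ge2$. Between the Mott lobes the problem reduces to continuum percolation around resonant bonds, and in $d=2$ the critical tunnelling rate vanishes as $\sqrt{\ln\ln(1/\gamma)}/\ln(1/\gamma)$. Next to a lobe the line approaches the Mott boundary, in $d=2$ as slowly as $\ln\ln\ln(1/\gamma)/\ln\ln(1/\gamma)$. In both cases we also obtain the exact essential singularity of the mean field stiffness. For the full quantum ground state the critical tunnelling rate is instead of order $\sqrt\gamma$, and the clusters can percolate inside a gapped Mott insulator.

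## 1. Introduction

Bosons in an optical lattice can be driven from a superfluid (SF) to a Mott insulator (MI) [1]. In a random potential a compressible insulator, the Bose glass (BG), separates these phases [2,3]. The phase diagram of the disordered Bose-Hubbard model (BHM) has been computed by quantum Monte Carlo (QMC) simulations [4] and, far more cheaply, by local mean field (LMF) theory [5,6].

Following earlier percolation pictures [5], Niederle and Rieger [7] proposed a geometric definition of the phases. They call a site superfluid if its mean occupation is further than $\gamma$ from every integer, and they call the system superfluid if such sites percolate. With $\gamma=5\cdot10^{-3}$ their LMF phase diagram closely matches the QMC one. They state that $\gamma$ can be lowered without effect. They also ask whether the appearance and the percolation of SF sites mark the exact MI-BG and BG-SF transitions.

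Percolation criteria have since been used for quasicrystals [8] and applied to QMC densities with several cutoffs [9]. Simulations of hard-core bosons speak against a percolation mechanism [10]. It is also known that inhomogeneous mean field theory replaces a Griffiths phase by the tail of a smeared transition [11], and optimal fluctuation arguments predict doubly exponential energy scales in such tails [12]. A rigorous analysis of the homogeneous mean field problem appeared recently [13]. To our knowledge, the dependence of the percolation line on $\gamma$ has not been determined.

Here we derive this dependence for small $\gamma$, together with the asymptotics of the LMF stiffness. We use the critical path idea from hopping conduction and dilute ferromagnets [14]. A related picture of tunnel-coupled condensate puddles was developed for weakly interacting bosons in [15]. In our setting these ideas lead to matching upper and lower bounds.

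Section 2 introduces the model and the local estimates we need. Section 3 defines the percolation level and the stiffness and gives a finite-size criterion for both. Section 4 contains the results, first for LMF theory and then for the exact ground state. Section 5 discusses their consequences.

## 2. The model

We measure energies in units of the repulsion $U$ and consider

$$
\hat H=\sum_i e_{\mu_i}(\hat n_i)-J\sum_{\langle ij\rangle}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i),\qquad e_m(k)=\tfrac12k(k-1)-mk,\tag{1}
$$

on $\mathbb Z^d$, $d\ge2$, with coordination number $Z=2d$. The local chemical potentials $\mu_i$ are independent and uniform on $I=[\mu-\Delta/2,\mu+\Delta/2]$, with $\Delta>0$. Almost surely none of them lies in $\mathbb N=\{0,1,2,\dots\}$.

We write $i\sim j$ for neighbours and $f\simeq g$ if $f/g\to1$. The cube $\{i:|i-y|_\infty\le R\}$ is denoted by $Q_R(y)$, and $Q_R=Q_R(0)$. Diameters refer to $|\cdot|_\infty$. The tunnelling rate $J$ stays bounded. Positive constants $c,C$ depend on $d,\mu,\Delta$ and may change from line to line.

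### 2.1. Local mean field theory

In the ground state of $e_m(\hat n)-x(\hat a+\hat a^\dagger)$, let

$$F(m,x)=\langle\hat a\rangle,\qquad D(m,x)=\operatorname{dist}(\langle\hat n\rangle,\mathbb Z).$$

At $x=0$ the occupation is $n=n(m)=\max(0,\lceil m\rceil)$. The susceptibility is

$$
\chi(m)=\partial_xF(m,0)=\frac{n+1}{n-m}+\frac{n}{m-n+1},\tag{2}
$$

where the last term is absent for $n=0$. It is strictly convex on each component of $\mathbb R\setminus\mathbb N$. The LMF equations read

$$
\psi_i=F(\mu_i,x_i),\qquad x_i=J\sum_{j\sim i}\psi_j.\tag{3}
$$

An *LMF state* is a bounded non-negative solution of (3) that does not vanish identically. Our results hold for every LMF state, so we need no uniqueness theorem. We abbreviate $\chi_i=\chi(\mu_i)$ and $D_i=D(\mu_i,x_i)$.

The single-site ground state energy is at most zero. This gives $F^2\le\langle\hat n\rangle\le C(1+x)^{2/3}$, and hence $\psi_i\le C$ in every LMF state. The following estimates are derived in Appendix A.

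**Lemma 1.** For $m\in I\setminus\mathbb N$ and $0<x\le C$:

- (a) $cx\le F<\chi x$.
- (b) $F=\chi x\,[1+O(\chi^2x^2)]$ if $\chi x\le c$, and $F\ge c/2$ otherwise.
- (c) $D\le CF^2$.
- (d) Call $m$ *$s$-regular* if it has distance at least $s$ from $\mathbb N$ and from the zeros of $\chi'$. For such $m$, $D\ge c_sx^2$ whenever $x\le c_s$.

By (a), an LMF state is positive everywhere and obeys

$$
\psi_j\ge(cJ)^{|i-j|_1}\psi_i,\tag{4}
$$

where we take $cJ<1$.

### 2.2. Stable and unstable regions

Linearizing (3), as in [6], leads to the matrix

$$K_{ij}=J\sqrt{\chi_i\chi_j}\quad(i\sim j),\qquad K_{ij}=0\quad\text{otherwise}.$$

Let $K_\Lambda$ be its restriction to a finite set $\Lambda$. By the Perron-Frobenius theorem, $\|K_\Lambda\|$ is its largest eigenvalue. Lemma 1(a) shows that $\phi_i=\psi_i/\sqrt{\chi_i}$ satisfies, componentwise,

$$
0\le\phi\le K\phi,\qquad\phi\le C.\tag{5}
$$

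This forces $\psi$ to decay in regions with $\|K_\Lambda\|<1$. Regions with $\|K_\Lambda\|>1$ act as sources.

**Lemma 2.** If $\|K_\Lambda\|\ge1+\delta$ with $0<\delta\le1$, then $\max_\Lambda\psi\ge c\sqrt\delta$.

*Proof.* Let $u$ be the top eigenvector of $K_\Lambda$, extended by zero, and put $f_i=\sqrt{\chi_i}\,u_i$. Summing $2f_if_j\le f_i^2\psi_j/\psi_i+f_j^2\psi_i/\psi_j$ over all bonds gives

$$\langle u,Ku\rangle\le\sum_i\frac{\chi_ix_i}{\psi_i}u_i^2.$$

So $\chi_ix_i/\psi_i\ge1+\delta$ at some $i\in\Lambda$. By Lemma 1(b) this requires $\psi_i\ge c\sqrt\delta$. ∎

Put $\chi_*=\sup_I\chi$ and $J_M=1/(Z\chi_*)$. Thus $J_M=0$ if $I$ meets $\mathbb N$. We claim that

$$
\sup_ix_i\to0\quad\text{as }J\downarrow J_M,\tag{6}
$$

uniformly in the disorder and in the state. For $J_M=0$ this follows from $\psi\le C$. For $J_M>0$, the supremum $\bar x$ obeys $\bar x\le ZJ\max_IF(\cdot,\bar x)$. A positive limit point would then satisfy $\bar x<ZJ_M\chi_*\bar x=\bar x$, which is impossible. The same inequality excludes LMF states for $J\le J_M$, so this range is the mean field Mott lobe.

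For $J>J_M$ there is almost surely a finite $\Lambda$ with $\|K_\Lambda\|>1$, for instance a large cube on which $ZJ\chi_i$ stays above a constant greater than one. The Gutzwiller energy has the quadratic part $\langle\phi,(1-K)\phi\rangle$, so its minimizer on any large torus is non-zero. Lemma 2 also holds on the torus and bounds the minimizer from below uniformly in the volume. Every local limit of finite-volume LMF ground states is therefore an LMF state.

## 3. Criterion for the phase transition

### 3.1. Percolation level and SF stiffness

The SF sites of [7] are those with $D_i>\gamma$. We define the *percolation level*

$$
\gamma_c(J)=\sup\{\gamma:\ \{i:D_i>\gamma\}\text{ contains an infinite cluster}\}.\tag{7}
$$

The criterion declares the system superfluid if $\gamma<\gamma_c(J)$ and insulating if $\gamma>\gamma_c(J)$.

Rotating the local states by phases $\vartheta_i$ costs the energy $2J\sum_{\langle ij\rangle}\psi_i\psi_j[1-\cos(\vartheta_i-\vartheta_j)]$. The LMF stiffness of the cube $\{0,\dots,L\}^d$ is accordingly

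$$
\rho_L=L^{2-d}\min_\vartheta\sum_{\langle ij\rangle}\psi_i\psi_j(\vartheta_i-\vartheta_j)^2,\tag{8}
$$

with $\vartheta=0$ on the face $i_1=0$ and $\vartheta=1$ on the face $i_1=L$. We write $\rho_s$ for any limit point as $L\to\infty$.

An asymptotic formula for $\gamma_c$ or $\rho_s$ will mean that there are deterministic upper and lower bounds with these asymptotics. For each $J$ close to $J_M$, the bounds hold almost surely for all LMF states.

### 3.2. Percolation analysis

We use three standard facts.

- **(B1)** A site process with a fixed range of dependence and density sufficiently close to one dominates Bernoulli percolation of any prescribed density below one [16].
- **(B2)** At Bernoulli density close to one, a box with all sides of order $N$ has at least $cN^{d-1}$ disjoint left-right crossings, except with probability $Ce^{-cN}$. This is the planar result [17] applied in each layer.
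- **(B3)** For supercritical Bernoulli site percolation, tile the lattice by cubes of side $w$. Cubes can be declared open, by a rule involving only sites within distance $w$, such that a cube is open with probability tending to one as $w\to\infty$. Moreover, every infinite connected union of open cubes has an infinite occupied path within distance $w$ [17,18].

**Lemma 3.** There is $q=q(d)>0$ with the following property. Let $J\downarrow J_M$, with integers $R=R(J)\to\infty$ and levels $\theta=\theta(J)>0$. Suppose each $z\in\mathbb Z^d$ is declared *good* by a translation covariant rule that involves only the disorder in $Q_{5R}(Rz)$, and that this happens with probability at least $1-q$.

(a) Suppose that for good $z$ no path of bonds with $\psi_i\psi_j>\theta^2$ leads from $Q_R(Rz)$ out of $Q_{2R}(Rz)$. Then

$$\gamma_c\le C\theta^2,\qquad\rho_s\le CR^2\theta^2.$$

(b) Fix $\kappa\in(0,1)$. Suppose that each good $z$ has a connected set $\Gamma_z\subset Q_{3R}(Rz)$ with $\psi\ge\theta$ within $|\cdot|_\infty$-distance $\kappa R$ of it, and that the sets of neighbouring good points intersect. Then, for $J$ close to $J_M$,

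$$\gamma_c\ge cJ^2\theta^2,\qquad\rho_s\ge cR^{2-2d}\theta^2.$$

*Proof of (a).* Let $\mathcal C_i$ be the cluster of $i$ formed by bonds with $\psi_i\psi_j>\theta^2$. If its diameter exceeds $4R$, the points $\lfloor j/R\rfloor$, $j\in\mathcal C_i$, form a connected set of bad points. Hence $\operatorname{diam}\mathcal C_i\le X_i$, where $X_i$ is $CR$ times one plus the diameter of the bad cluster at $\lfloor i/R\rfloor$.

For small $q$, path counting gives $X_i/R$ an exponential tail. All $\mathcal C_i$ are thus finite, and Lemma 1(c) gives $\gamma_c\le C\theta^2$.

For the stiffness take $\vartheta_i=f(\min_{j\in\mathcal C_i}j_1/L)$, where $f$ rises linearly from $0$ to $1$ on $[1/3,2/3]$ and is constant on either side. By the Borel-Cantelli lemma this satisfies the boundary conditions for all large $L$. Bonds within a cluster cost nothing. Any other bond costs at most $9\theta^2(1+X_i+X_j)^2/L^2$. The ergodic theorem now gives $\rho_s\le CR^2\theta^2$.

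*Proof of (b).* Fix $s$ so small that the sites with $s$-regular $\mu_i$ are supercritical. Apply (B3) to them with $w=\lfloor\kappa R/10\rfloor$. Only a bounded number of $w$-cubes meet $Q_{3R}(Rz)$. With probability at least $1-2q$, therefore, $z$ is good and all these cubes are open.

By (B1) such points percolate, and their sets $\Gamma_z$ form an unbounded connected set. By (B3) there is an infinite path of $s$-regular sites within distance $2w$ of this set. On that path $x_i\ge J\theta$. Equation (6) and Lemma 1(d) then give $D_i\ge cJ^2\theta^2$.

For the stiffness let $N=\lfloor L/R\rfloor$. By (B1) and (B2), the box $[-4,N+5]\times[3,N-3]^{d-1}$ has $cN^{d-1}$ disjoint good crossings for all large $L$. Each yields a lattice path between the two faces in (8), along which $\psi\ge\theta$.

A bond is used by at most $C$ of these paths, so their total length is at most $CL^d$. A path of length $k$ contributes at least $\theta^2/k$. By the Cauchy-Schwarz inequality the sum in (8) is at least $c\theta^2N^{2d-2}/L^d$, which is the claim. ∎

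## 4. Results

### 4.1. Between the Mott lobes: continuum percolation

Suppose that $I$ contains a point of $\mathbb N$ and that neither endpoint of $I$ lies in $\mathbb N$. Then $J_M=0$. The disorder will enter only through

$$
A=\frac2\Delta\sum_{k\in\mathbb N\cap I}(k+1).\tag{9}
$$

Take a Poisson process of unit intensity in $\mathbb R^d$ and join points at $|\cdot|_1$-distance at most $2r$. Let $r_c$ be the percolation threshold and $\eta_c=(2r_c)^d/d!$ the critical filling factor. In $d=2$ this is the percolation of aligned squares, for which simulations give $\eta_c\approx1.0988$ [19].

The graph on the points in $[-M,M]^d$ has the following properties with probability tending to one as $M\to\infty$ [18].

- **(P1)** For $r<r_c$, no component has diameter $M/10$ or more.
- **(P2)** For $r>r_c$, exactly one component has diameter $M/2$ or more, and its diameter exceeds $M$.

**Theorem 1.** As $J\to0$,

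$$
\ln\frac1{\gamma_c}\simeq\ln\frac1{\rho_s}\simeq\left[\frac{(d-1)!\,\eta_c}{2A^2}\right]^{1/d}J^{-2/d}\left(\ln\frac1J\right)^{1-1/d}.\tag{10}
$$

*Proof.* Define the length $\ell$ by

$$\ell^{-d}=2dA^2J^2\ln(1/J).$$

The right-hand side of (10) equals $2r_c\ell\ln(1/J)$.

*Step 1: resonant bonds.* On both sides of $k\in\mathbb N$, equation (2) gives $\chi(m)=(k+1)/|m-k|$ plus a smooth term. Hence $\chi_i$ has the probability density $Au^{-2}[1+O(1/u)]$ for large $u$. Integrating over one factor, we find for distinct sites $i,j,j'$ and large $T$

$$
\mathbb P(\chi_i\chi_j>T)=\frac{A^2\ln T+O(1)}T,
$$

$$
\mathbb P(\chi_i\chi_j>T,\ \chi_i\chi_{j'}>T)\le\mathbb E\big[\min(1,C\chi_i/T)^2\big]\le\frac CT.
$$

Put $T=v^2/J^2$ with $v>0$ fixed. Bonds with $K_{ij}>v$ have density $\simeq v^{-2}\ell^{-d}$ per site. Adjacent pairs of them have density $O(J^2)=o(\ell^{-d})$. In a cube of side $O(\ell)$ these bonds are therefore pairwise disjoint with probability tending to one.

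Each bond is independent of all bonds that it does not touch. By the Chen-Stein theorem [20], the positions of the bonds with $K_{ij}>v$, divided by $\ell$, converge to a Poisson process of intensity $v^{-2}$. Its critical radius is $r_cv^{2/d}$. The graph events used below are almost surely unaffected by small displacements of the Poisson points, so their probabilities converge too.

We set $R=\lfloor M\ell\rfloor$, and choose first $M$ large and then $J$ small.

*Step 2: lower bounds on $\gamma_c$ and $\rho_s$.* Fix $r>r_c$ and a small $\delta$ with $r>r_c(1+\delta)^{2/d}$. Mark one endpoint of each bond with $K_{ij}>1+\delta$, and join marks at $|\cdot|_1$-distance at most $2r\ell$.

Call $z$ good if two conditions hold:

1. The marks in $Q_{2R}(Rz)$ have exactly one component of diameter at least $R$.
2. For $z'=z$ and each $z'\sim z$, the marks in $Q_R(Rz')$ have a component of diameter at least $R$.

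By (P2) this has probability at least $1-q$. The large components of neighbouring good points share marks. Let $\Gamma_z$ consist of shortest lattice paths along the edges of the large component.

Lemma 2, applied to a single bond, shows that each marked bond has an endpoint with $\psi\ge c\sqrt\delta$. Put $\kappa=\delta/(dM)$. Every site within $\kappa R$ of $\Gamma_z$ has $|\cdot|_1$-distance at most $(r+\delta)\ell+2$ from such an endpoint. By (4), Lemma 3(b) applies with

$$\theta=c\sqrt\delta\,(cJ)^{(r+\delta)\ell+2}.$$

Both logarithms in (10) are therefore at most $[2(r+\delta)+o(1)]\,\ell\ln(1/J)$.

*Step 3: decay away from resonant bonds.* Now fix $r<r'<r_c$ and a small $\delta$ with $r'<r_c(1-2\delta)^{2/d}$. Mark the bonds with $K_{ij}>1-2\delta$.

By Step 1 we may assume that the bonds in $Q_{5R}$ with $K_{ij}>\delta/Z$ are pairwise disjoint. Their contribution to $K_\Lambda$ has norm equal to its largest entry, and the other bonds contribute norm at most $\delta$. Hence $\|K_\Lambda\|\le1-\delta$ for every $\Lambda\subset Q_{5R}$ that contains no marked bond.

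Let $y\in Q_{3R}$, and suppose that the $|\cdot|_1$-ball $\Lambda$ of radius $h=\lfloor r\ell\rfloor$ about $y$ contains no marked bond. By (5), $\phi\le K_\Lambda\phi+b$ on $\Lambda$, where $b$ is supported on the boundary sites and $b_i\le CJ\sqrt{\chi_i}$. Iteration gives $\phi\le\sum_{k\ge0}K_\Lambda^kb$.

Expand this series in walks from $y$ and erase their loops in chronological order. At each site of the remaining self-avoiding path, the erased loops sum to a diagonal element of $(1-K_{\Lambda'})^{-1}$ for some $\Lambda'\subset\Lambda$. Such an element is at most $1/\delta$. Consequently

$$
\psi_y\le C\sum_\pi\prod_{i\in\pi}\frac{J\chi_i}\delta,\tag{11}
$$

where $\pi$ runs over the self-avoiding paths in $\Lambda$ from $y$ to the boundary. Each has more than $h$ sites.

The moment $\mathbb E\sqrt{\chi_i}$ is finite. Put $C_1=(2Z\,\mathbb E\sqrt{\chi_i})^2$. By Markov's inequality, a given self-avoiding path with $k$ sites has $\prod\chi_i>C_1^k$ with probability at most $(2Z)^{-k}$. The probability that this occurs for any path in $Q_{5R}$ with $k>h$ is at most $CR^d2^{-h}$, which tends to zero. Outside this event, (11) gives

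$$\psi_y\le\theta:=(CJ/\delta)^h.$$

*Step 4: upper bounds on $\gamma_c$ and $\rho_s$.* A bond with $\psi_i\psi_j>\theta^2$ has an endpoint with $\psi>\theta$, and this endpoint lies within distance $h$ of a marked bond. A path of such bonds from $Q_R$ out of $Q_{2R}$ thus produces a chain of marks with steps at most $2r'\ell$ and diameter at least $R/2$.

Call the origin good if $Q_{5R}$ contains no such chain and the two likely events of Step 3 hold. By (P1) this has probability at least $1-q$. Lemma 3(a) then shows that both logarithms in (10) are at least $[2r-o(1)]\,\ell\ln(1/J)$.

Letting $r\to r_c$ and $\delta\to0$ in Steps 2 and 4 completes the proof. ∎

In particular, $\rho_s=\gamma_c^{1+o(1)}$. Inverting (10) gives the percolation line. With $Y=\ln(1/\gamma)$,

$$
J_c(\gamma)\simeq\frac1A\sqrt{\frac{(d-1)!\,\eta_c}2}\;\frac{\left(\frac d2\ln Y\right)^{(d-1)/2}}{Y^{d/2}}.\tag{12}
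$$

This does not assume that $\gamma_c(J)$ is monotone. For fixed $\varepsilon>0$ and small $\gamma$, the SF sites do not percolate below $1-\varepsilon$ times the value (12). They do percolate from $1+\varepsilon$ times this value up to a tunnelling rate independent of $\gamma$.

### 4.2. The boundary of a Mott lobe: Lifshitz regions

Now suppose that $I\cap\mathbb N=\emptyset$, so that $J_M>0$. Put $t=1-J_M/J$. Let $v_d$ be the volume of the Euclidean unit ball and $\lambda_d$ its lowest Dirichlet eigenvalue.

**Theorem 2.** As $t\downarrow0$,

$$
\ln\ln\frac1{\gamma_c}\simeq\ln\ln\frac1{\rho_s}\simeq\frac{v_d}d\left(\frac{\lambda_d}{Zt}\right)^{d/2}\ln\frac1t.\tag{13}
$$

*Proof.* Set $E=Zt$ and $V_i=(1/\chi_i-1/\chi_*)/J\ge0$. With the lattice Laplacian $\nabla^2$,

$$
1-K=J\chi^{1/2}(-\nabla^2+V-E)\chi^{1/2}.\tag{14}
$$

Let $\lambda(\Lambda)$ be the lowest eigenvalue of $-\nabla^2+V$ restricted to functions supported in $\Lambda$. Put

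$$S=v_d(\lambda_d/E)^{d/2}\ln(1/E).$$

Appendix B shows that for each $\varepsilon\in(0,1)$ there is $\delta>0$ such that, with probability tending to one,

$$
\lambda(Q_R)\le(1-\delta)E\qquad\text{for }R=\lceil e^{(1+\varepsilon)S/d}\rceil,\tag{15}
$$

$$
\lambda(Q_{5R})\ge(1+\delta)E\qquad\text{for }R=\lceil e^{(1-\varepsilon)S/d}\rceil.\tag{16}
$$

On the event (15), equation (14) gives $\|K_{Q_R}\|\ge1+c\delta E$. Lemma 2 and (4) then yield

$$\psi\ge\theta:=c\sqrt{\delta E}\,e^{-CR}\quad\text{on }Q_{2R}.$$

Lemma 3(b) applies with $\Gamma_z=Q_R(Rz)$ and $\kappa=1/2$.

On the event (16), equation (14) gives $\|K_{Q_{5R}}\|\le1-c\delta E$. For $y\in Q_{3R}$, iterating (5) $R$ times involves only sites in $Q_{5R}$. Therefore

$$\psi_y\le C\|K_{Q_{5R}}\|^R\Big(\sum_{i\in Q_{5R}}\phi_i^2\Big)^{1/2}\le\theta:=CR^{d/2}e^{-c\delta ER},$$

and Lemma 3(a) applies.

In both cases $\ln\ln(1/\theta)\simeq\ln R$, because $\ln(1/E)=o(S)$. The powers of $R$ in Lemma 3 are negligible on this scale. Letting $\varepsilon\to0$ proves (13). ∎

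Inverting (13), again with $Y=\ln(1/\gamma)$, gives

$$
1-\frac{J_M}{J_c(\gamma)}\simeq\frac{\lambda_d}Z\left(\frac{2v_d}{d^2}\,\frac{\ln\ln Y}{\ln Y}\right)^{2/d}.\tag{17}
$$

In $d=2$ the right-hand side is $(\pi j_0^2/8)\ln\ln Y/\ln Y$, where $j_0$ is the first zero of the Bessel function of order zero. The prefactor is about $2.27$. The strip identified as BG between the lobe and the percolation line thus closes as $\gamma\to0$, though extremely slowly.

### 4.3. The exact ground state

We now drop the LMF approximation. Let $\Psi$ be a ground state of (1) on a finite cube with open or periodic boundaries. We define $\gamma_c^{\rm ex}$ by (7), using any local limit of the exact occupations as the cube grows to $\mathbb Z^d$.

Write $n_i=n(\mu_i)$. At $J=0$, moving a boson from $j$ to $i$ costs the energy $W_{ij}=n_i-\mu_i+\mu_j-n_j+1$.

**Theorem 3.** Let $\mu>\Delta/2$.

(a) Suppose $\mu_i$ and all $\mu_j$, $j\sim i$, have distance at least $s$ from $\mathbb N$. Then

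$$
\langle\hat n_i\rangle=n_i+J^2T_i+O_s(J^3),\qquad T_i=\sum_{j\sim i}\left[\frac{(n_i+1)n_j}{W_{ij}^2}-\frac{n_i(n_j+1)}{W_{ji}^2}\right],\tag{18}
$$

uniformly in the volume and in the disorder at all other sites.

(b) For small $J$, almost surely $cJ^2\le\gamma_c^{\rm ex}\le CJ^2$. Thus $J_c(\gamma)$ is of order $\sqrt\gamma$.

(c) Let $\mu\notin\mathbb N$ and take open boundaries. If $\Delta$ and then $J>0$ are small enough, the system is a gapped MI without condensate. Nevertheless its SF sites percolate for every $0\le\gamma<cJ^2$.

The coefficient $T_i$ is the one given by formal strong coupling theory [21]. What must be shown is that the error stays uniform even if the rest of the lattice is resonant or gapless.

*Proof of (a).* Let $\tilde H\ge0$ be $\hat H$ minus its ground state energy, and let $\hat H_J$ be the tunnelling term. The inequality $\langle\hat a_i\Psi,\tilde H\hat a_i\Psi\rangle\ge0$ implies

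$$\langle\hat n_i(\hat n_i-1-\mu_i)\rangle\le ZJ\max_j\langle\hat n_j\rangle.$$

Applied at the site of maximal occupation, this gives $\langle\hat n_j\rangle\le C$ for all $j$.

For $k\ne n_i$ let $\hat B_{ik}=|n_i\rangle\langle k|$ act on site $i$. Put $\omega_{ik}=e_{\mu_i}(k)-e_{\mu_i}(n_i)$, so that $\omega_{ik}\ge c_s(k-n_i)^2$. The probability of finding $k$ bosons at $i$ is $p_i(k)=\|\hat B_{ik}\Psi\|^2$. Commuting $\hat B_{ik}$ with $\hat H$ gives

$$
(\tilde H+\omega_{ik})\hat B_{ik}\Psi=[\hat H_J,\hat B_{ik}]\Psi=-J\sum_{j\sim i}\left([\hat a_i^\dagger,\hat B_{ik}]\hat a_j+[\hat a_i,\hat B_{ik}]\hat a_j^\dagger\right)\Psi.\tag{19}
$$

The right-hand side has norm at most $CJ\sqrt{k+1}$. Since $\tilde H\ge0$, it follows that $p_i(k)\le CJ^2(k+1)/\omega_{ik}^2$. If $\Pi_i$ projects on $\hat n_i\ne n_i$, summation over $k$ yields

$$
\|(\hat n_i+1)^{1/2}\Pi_i\Psi\|=O_s(J).\tag{20}
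$$

The same bound holds at the neighbours of $i$. Hence $\Pi_i\hat a_j\Psi$ and $\Pi_i\hat a_j^\dagger\Psi$ are $O_s(J)$. Up to this error we may evaluate the commutators in (19) on $|n_i\rangle$. The right-hand side of (19) becomes

$$
J\sum_{j\sim i}\left(\delta_{k,n_i+1}\sqrt{(n_i+1)n_j}\,\Phi_j^-+\delta_{k,n_i-1}\sqrt{n_i(n_j+1)}\,\Phi_j^+\right)+O_s(J^2\sqrt{k+1}),
$$

where $\Phi_j^\pm=\hat B_{j,n_j\pm1}^\dagger\Psi$. For either sign, (20) shows that these vectors are orthonormal up to $O_s(J^2)$.

Commuting $\hat B^\dagger_{j,n_j\pm1}$ with $\hat H$ gives $(\tilde H-\omega_{j,n_j\pm1})\Phi_j^\pm=O(J)$. Therefore

$$(\tilde H+\omega_{ik})^{-1}\Phi_j^\pm=\frac{\Phi_j^\pm}{\omega_{ik}+\omega_{j,n_j\pm1}}+O_s(J).$$

Solving (19) and taking norms, we obtain

$$p_i(n_i+1)=J^2\sum_{j\sim i}\frac{(n_i+1)n_j}{W_{ij}^2}+O_s(J^3),\qquad p_i(n_i-1)=J^2\sum_{j\sim i}\frac{n_i(n_j+1)}{W_{ji}^2}+O_s(J^3).$$

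For $|k-n_i|\ge2$ we obtain $p_i(k)\le C_sJ^4(k+1)/(k-n_i)^4$. Summing $(k-n_i)p_i(k)$ proves (18).

*Proof of (b).* All $n_j$ are at least one. Between consecutive integers $T_i$ is therefore strictly increasing in $\mu_i$, so $T_i\ne0$ almost surely.

Call $i$ typical if the hypothesis of (a) holds and $|T_i|\ge s$. This event depends only on $i$ and its neighbours, and its probability tends to one as $s\to0$. By (B1) we can fix $s$ such that the typical sites percolate and the other sites do not. For small $J$, (18) gives $sJ^2/2\le\operatorname{dist}(\langle\hat n_i\rangle,\mathbb Z)\le C_sJ^2$ at every typical site. Both bounds follow.

*Proof of (c).* We use the following stability theorem [22]. Take a sum of identical non-negative on-site operators $\hat h_i$ on an open cube, each with a simple zero eigenvalue and a gap $g$. Add finite-range terms that are form-bounded by a sufficiently small constant times $1+\sum\hat h_i$, the sum running over their support. Then the ground state is unique and has a gap of at least $g/2$, in every volume. The added terms need not be translation invariant.

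Choose $\hat h_i=e_\mu(\hat n_i)-e_\mu(n(\mu))$. Tunnelling and disorder satisfy the hypothesis with constant $C(J+\Delta)$, for every realization. The gap stays open along the segment to $J=\Delta=0$, so the density is exactly $n(\mu)$. For $\hat b=\sum_i\hat a_i$, the vector $\hat b\Psi$ is orthogonal to $\Psi$. Hence

$$\tfrac g2\langle\hat b^\dagger\hat b\rangle\le\langle[\hat b^\dagger,[\hat H,\hat b]]\rangle\le C\cdot\text{volume},$$

which excludes a condensate. Percolation follows from (b). ∎

### 4.4. Commensurate filling and comparison with published data

The estimates behind Theorem 1 are locally uniform in $\mu$, so they also apply at fixed density. For unit filling and $1<\Delta<3$, the occupations $n(\mu_i)$ of the atomic limit force $\mu\to1/2$ as $J\to0$. Then $A=6/\Delta$, and in $d=2$ equation (12) becomes

$$
\frac\Delta{2J_c}\simeq3\sqrt{\frac2{\eta_c}}\;\frac{\ln(1/\gamma)}{\sqrt{\ln\ln(1/\gamma)}}.\tag{21}
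$$

In this sector the SF region of the commensurate phase diagram of [7] grows without bound as $\gamma\to0$. The QMC boundary [4] lies at finite $\Delta/2J$. The agreement between the two therefore depends on the chosen cutoff.

Equation (12) also predicts that $AJ_c$ depends only on $\gamma$ to leading order. Reference [7] reports $ZJ_c=0.04$ at $(\mu,\Delta)=(1,0.6)$, where $A=20/3$, and $ZJ_c=0.0934$ at $(0.5043,2)$, where $A=3$. The products $AZJ_c$ are $0.27$ and $0.28$, although two points are only a weak test. The leading term (12) gives $0.72$ at $\gamma=5\cdot10^{-3}$, so corrections to the absolute value are still large at that cutoff.

## 5. Conclusion

We have determined how the cluster criterion depends on its cutoff. In LMF theory the percolation line approaches $J=0$ between the Mott lobes according to (12), and it approaches the boundary of a lobe according to (17). Next to a lobe the asymptotic drift is so slow that it could easily pass for convergence in a computation.

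The connection between percolation and stiffness proposed in [7] survives in quantitative form. Between the lobes $\rho_s=\gamma_c^{1+o(1)}$, and next to a lobe the two quantities have the same double logarithm to leading order. To this accuracy, the line drawn with cutoff $\gamma$ is the contour on which the mean field stiffness equals $\gamma$. The stiffness does not vanish there.

For the exact ground state, both questions raised in [7] have a negative answer. Sites with non-integer occupation exist, and percolate, well inside the MI. The exact and the mean field lines also obey different laws in $\gamma$, so a cutoff calibrated for one need not suit the other, or single-site measurements.

Our results are asymptotic. They do not locate the true BG-SF transition, and they leave open that a suitably calibrated cutoff gives a useful approximation to it. The reduction to overlapping squares is consistent with the ordinary percolation exponent observed in [7], but we have not proved the value of that exponent.

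## Appendix A. Single-site estimates

We prove Lemma 1. Farhat, Lemm, Périce and Petrat [13, Lemma 11] showed that $F(m,x)/x$ is strictly decreasing in $x>0$. Its limit at zero is $\chi(m)$. At fixed $x=C$ it is positive and continuous in $m\in I$. This gives (a).

The unperturbed gap is $g=\operatorname{dist}(m,\mathbb N)$, and $c\le g\chi\le C$ on $I$. Consider the circle of radius $g/2$ about the lowest level. There the products of the resolvent with $\hat a+\hat a^\dagger$ and with $\hat n$ have norm at most $C/g$.

By analytic perturbation theory [23], the ground state energy $\mathcal E(m',x)$ is therefore analytic for complex $|x|,|m'-m|\le cg$, and it differs there from $e_{m'}(n)$ by at most $g$. It is even in $x$. We have $F=-\frac12\partial_x\mathcal E$ and $\langle\hat n\rangle=-\partial_m\mathcal E$, so Cauchy's estimates give, for $\chi x\le c$,

$$F=\chi x+O(\chi^3x^3),\qquad\langle\hat n\rangle=n+\chi'(m)x^2+O(\chi^4x^4).$$

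Since $\mathcal E$ is concave in $x$, the function $F$ is increasing. Together with the first expansion this proves (b).

For $\chi x\le c$, statement (c) follows from $|\chi'|\le C\chi^2$. Otherwise it follows from $D\le1/2$ and $F\ge c/2$. Statement (d) follows from the second expansion, because $\chi$ and $1/|\chi'|$ are bounded on the $s$-regular set.

## Appendix B. Probability of Lifshitz regions

Equations (15) and (16) are a finite-volume form of the Lifshitz tail with logarithmic correction; see [24]. We include a direct proof.

Since $\chi$ is strictly convex on $I$, its maximum is attained only at endpoints, and with non-zero slope. Hence

$$cu\le\mathbb P(V_i\le u)\le Cu\quad\text{for small }u>0.$$

*Proof of (15).* Let $\mathcal B$ be a lattice ball of Euclidean radius $[\lambda_d/((1-3\delta)E)]^{1/2}$. For small $E$, sampling the continuum ground state gives a trial function on $\mathcal B$ with kinetic energy at most $(1-2\delta)E$. It thus suffices that $V\le\delta E$ on $\mathcal B$. This has probability at least

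$$(c\delta E)^{|\mathcal B|}=\exp\left[-(1-3\delta)^{-d/2}S\,(1+o(1))\right].$$

The cube $Q_R$ contains $cR^dE^{d/2}$ disjoint translates of $\mathcal B$. If $(1-3\delta)^{-d/2}<1+\varepsilon$, one of them satisfies the condition with probability tending to one.

*Proof of (16).* Use a smooth quadratic partition of unity subordinate to cubes of side $\lceil ME^{-1/2}\rceil$. The IMS localization error is at most $CE/M^2$, and we fix $M$ so that it is below $\delta E$. If (16) fails, one of at most $CR^d$ such cubes $\mathcal Q$ has $\lambda(\mathcal Q)\le(1+2\delta)E$.

We claim that there is a constant $\tau$ such that, for small $E$, any such cube contains at least

$$N=v_d\left[\frac{\lambda_d}{(1+3\delta)E}\right]^{d/2}$$

sites with $V_i\le\tau E$.

Suppose not. Then there are counterexamples with $E\to0$ and $\tau\to\infty$. Take their ground states, rescale lengths by $\sqrt E$, and normalize in $L^2$. The multilinear interpolations are bounded in $H^1$ and supported in a fixed cube. Along a subsequence they converge in $L^2$, as do the corresponding step functions, to a function $f$ with $\|f\|=1$ and $\|\nabla f\|^2\le1+2\delta$.

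The weight on the sites with $V_i>\tau E$ is at most $(1+2\delta)/\tau$, which tends to zero. The step functions restricted to the remaining sites therefore also converge to $f$. By Fatou's lemma, $\{f\ne0\}$ has volume at most $v_d[\lambda_d/(1+3\delta)]^{d/2}$. The Faber-Krahn inequality then gives $\|\nabla f\|^2\ge1+3\delta$. This contradiction proves the claim.

Since $|\mathcal Q|=O(E^{-d/2})=o(S)$, a given cube contains $N$ such sites with probability at most

$$2^{|\mathcal Q|}(C\tau E)^N=\exp\left[-(1+3\delta)^{-d/2}S\,(1+o(1))\right].$$

If $(1+3\delta)^{-d/2}>1-\varepsilon$, the sum over all $CR^d$ cubes tends to zero.
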